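# The quark potential in Ising lattice gauge theory: the whole deconfined phase in three dimensions and the order of the threshold in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsström and Viklund obtained expansions of the free energy, Wilson loops and quark potential of Ising lattice gauge theory on $\mathbb Z^m$ for $\beta>\frac12\log(10(m-2))+\frac16$. For $m=3$ we extend their results to every $\beta>\beta_c$, prove that the quark potential is analytic, and find its exact exponential rate of convergence. For general $m$ we lower the threshold for the expansions to order $(\log m)/m$, the optimal order for a zero-free half-plane. We also prove the perimeter law for $\beta\ge C/m$, which locates the deconfinement transition up to a universal constant.

## 1. Introduction

### 1.1 The model

Let $m\ge3$. Cells of $\mathbb Z^m$ are unoriented, sets of cells are added modulo 2, and "cube" means unit 3-cube. A *loop* $\gamma$ is a finite set of edges with all degrees even. Every loop is the boundary $\partial q$ of a finite set $q$ of plaquettes.

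Let $P_N$ be the set of plaquettes of $B_N=[-N,N]^m$. Put a sign on each edge of $B_N$, let $W_\gamma$ be the product of the signs on $\gamma$, and give each configuration the weight $\exp(2\beta\sum_{p\in P_N}W_{\partial p})$. This is the normalization of [FV]. Write $x=e^{-4\beta}$.

A set of plaquettes is *closed* in a region if it contains an even number of faces of every cube of that region. Put
$$Z_N(\mathbf x)=\sum_{\omega\subset P_N\text{ closed in }B_N}\ \prod_{p\in\omega}x_p ,$$
and write $Z_N(x)$ when all $x_p=x$. Then $\langle W_{\partial q}\rangle_N=Z_N(\mathbf x^q)/Z_N(x)$, where $\mathbf x^q$ equals $-x$ on $q$ and $x$ elsewhere. With $\langle\cdot\rangle=\lim_N\langle\cdot\rangle_N$, define
$$F=\lim_{N\to\infty}\frac{\log Z_N(x)}{|P_N|},\qquad f_\gamma=-\log\langle W_\gamma\rangle,\qquad V(R)=\lim_{T\to\infty}\frac{f_{R,T}}T .$$
The subscript $R,T$ denotes an $R\times T$ rectangle. The *quark potential* $V(R)$ exists for all $\beta>0$ by Griffiths' inequality and subadditivity.

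### 1.2 Previous results

For $\beta>\beta_0(m)=\frac12\log(10(m-2))+\frac16$, Forsström and Viklund [FV] prove the following.

- $F$ is analytic, in fact for $\operatorname{Re}\beta>\beta_0(m)$.
- $f_\gamma/|\gamma|$ has a two-term expansion, uniformly in $\gamma$.
- $f_{R,T}/T=V(R)+O(1/T)$, and $V=\lim_R V(R)$ is finite.
- $f_{R,T}/(R+T)\to V$ at fixed aspect ratio.

They ask how analyticity of $F$ and $V$ is related to the confinement transition.

For $m=3$, define $\beta_c\approx0.38$ by $e^{-4\beta_c}=x_c:=\tanh J_c$, where $J_c$ is the critical coupling of the Ising model on $\mathbb Z^3$. For comparison, $\beta_0(3)\approx1.32$. The area law for $\beta<\beta_c$ is due to Bricmont, Lebowitz and Pfister and to Lebowitz and Pfister; see [DS1]. Duncan and Schweinhart [DS1] and Aizenman [A] proved the perimeter law for $\beta>\beta_c$. Moreover, [DS1] shows that $f_{R,T}/(R+T)$ converges when $T\ge R\gg\log T$.

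Analyticity of $F$ for $m=3$ and $\beta>\beta_c$ follows by duality from Ott [O]. D'Alimonte and Gassmann [DG] prove uniform analyticity of local FK observables. Analyticity of $V$ calls for more, namely control of $\log\langle W_\gamma\rangle$ at complex $\beta$, uniformly in the loop.

For $m\ge4$, the perimeter law is known for large $\beta$ [FV, DS2] and the area law for small $\beta$ (see [FV2]). I know of no earlier perimeter-law threshold that tends to zero with $m$. Sharpness of the transition is stated as a conjecture in [DS3].

### 1.3 New results

Let $Q_n=[-1,n+1]^m$, and call its lattice translates *windows*. A function $c$ on loops is *$n$-local* if
$$c(\gamma)=\sum_{v\in\mathbb Z^m}\psi\big((\gamma-v)\cap Q_n\big)$$
for some $\psi$ with $\psi(\emptyset)=0$. Set
$$\beta_1(m)=\min\Big\{\frac{\log 8}{4},\ \frac{9\log(10m)}{2(m-1)}\Big\}.$$
Thus $\beta_1(m)<0.52<\beta_0(m)$ in every dimension.

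**Theorem 1.** *Suppose that either (a) $m=3$ and $\beta>\beta_c$, or (b) $m\ge3$ and $\operatorname{Re}\beta>\beta_1(m)$. Then $0$ and $e^{-4\beta}$ lie in a bounded convex open set $U\subset\mathbb C$ to which $F$ and all $f_\gamma$ extend holomorphically in $x$. The following hold with $C<\infty$ and $\rho<1$ uniform on compact subsets of $U$.*

*(i) Let $\varphi$ map $U$ conformally onto the unit disc, with $\varphi(0)=0$. Then $f_\gamma=\sum_{n\ge1}c_n(\gamma)\varphi(x)^n$, where $c_n$ is $n$-local and $|c_n(\gamma)|\le Cn^2|\gamma|$. In particular $|f_\gamma|\le C|\gamma|$ for every loop.*

*(ii) There are holomorphic functions $V(R),V,\kappa(R),\kappa$ on $U$ such that, for $T\ge R\ge1$,*
$$|f_{R,T}-TV(R)-\kappa(R)|\le C\rho^T,\qquad |V(R)-V|+|\kappa(R)-RV-\kappa|\le C\rho^R .$$

Part (i) and Taylor's formula give the uniform expansion of [FV] to every order. Part (ii) gives
$$\langle W_{R,T}\rangle=\exp\big(-V\cdot(R+T)-\kappa+O(T\rho^R)\big).$$

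Range (a) is optimal, since the conclusion is open in $\beta$ and contradicts the area law. Thus, for $m=3$, **$V$ is finite and analytic near $\beta$ if and only if $\beta>\beta_c$.** This answers the question of [FV] for $V$ in three dimensions.

**Theorem 2.** *If $N\ge m$ and all $|x_p|\le e^{-4\beta_1(m)}$, then $Z_N(\mathbf x)\ne0$. On the other hand, for all large $N$, the function $Z_N(e^{-4\beta})$ has a zero with $\operatorname{Re}\beta\ge\frac{\log m}{16m}$.*

**Theorem 3.** *Let $m=3$ and $\beta>\beta_c$. Let $\mu>0$ be the inverse correlation length along an axis of the Ising model on $\mathbb Z^3$ with $\tanh J=x$. Then, for some $C=C(\beta)$ and all large $R$,*
$$R^{-5}e^{-2\mu R}\le V-V(R)\le R^{C}e^{-2\mu R}.$$

**Theorem 4.** *There is a universal constant $C_*$ with the following property. If $m\ge3$ and $\beta\ge C_*/m$, then $f_{R,T}\le C(\beta,m)(R+T)$ for all $R,T$. In particular, $V(R)$ is bounded.*

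The area law holds for $\beta<1/(4(m-1))$; the short proof is recalled in Section 7. So **the deconfinement threshold $\inf\{\beta:\sup_RV(R)<\infty\}$ has exact order $1/m$.**

For $m\ge4$ we do not prove sharpness of the transition, nor analyticity for $C_*/m\le\beta\le\beta_1(m)$.

## 2. Preliminaries

Let $\mathcal G$ be the graph in which two plaquettes are adjacent if they lie in a common cube. Its degree is $10(m-2)$. A *vortex* is a nonempty, finite, connected closed set. The components of a finite closed set are vortices.

For a set $\sigma$ of cells, $d\sigma$ is the set of cells of one dimension higher that have an odd number of faces in $\sigma$. For edge sets, $|d\sigma\cap q|\equiv|\sigma\cap\partial q|\pmod 2$. We use four elementary facts.

**(G1)** A set that is closed in $\mathbb Z^m$ and contained in a box equals $d\sigma$ for some $\sigma$ contained in that box enlarged by 1 on each side. This is the Poincaré lemma [FV, Lemma 2.2].

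**(G2)** A plaquette of a closed set has a neighbour in that set in each cube containing it, and these neighbours are distinct. This gives at least $m-2$ neighbours for sets closed in $B_N$, and at least $2m-4$ for sets closed in $\mathbb Z^m$. In the latter case the neighbours in two opposite cubes are not adjacent. The set is therefore not a clique, and it has at least $2m-2$ elements.

**(G3)** A set closed in $B_N$ is determined by its plaquettes parallel to a direction $i$ together with those in one hyperplane $\{v_i=h\}$, $|h|\le N$. To see this, apply closedness to successive cubes in direction $i$. A finite set closed in $\mathbb Z^m$ is determined by its plaquettes parallel to $i$ alone.

**(G4)** In a graph of degree at most $\Delta$, at most $(3\Delta)^k$ connected sets of size $k$ contain a given vertex.

We also need a second boundary condition. Define $Z_N^0$ and $\langle\cdot\rangle_N^0$ by summing only over those $\omega\subset P_N$ that are closed in $\mathbb Z^m$. This amounts to infinite coupling outside $P_N$. By Griffiths' inequalities the limit $\langle\cdot\rangle^0$ exists, both limits are invariant under lattice symmetries, and their Wilson expectations are nondecreasing in $\beta$.

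**Lemma 5.** *The two boundary conditions give the same $F$. They give the same Wilson expectations for all but countably many $\beta>0$.*

*Proof.* Extending a gauge field by $+1$ outside $B_N$ gives $Z_N^0\le Z_N\le x^{-O(N^{m-1})}Z^0_{N+1}$. So the free energies agree. Wherever the convex function $\beta\mapsto F$ is differentiable, it follows that $\langle W_{\partial p}\rangle^0=\langle W_{\partial p}\rangle>0$. Lebowitz's inequality [L], for two ferromagnets with ordered couplings, states that
$$\langle W_\gamma\rangle^0-\langle W_\gamma\rangle\ge\big|\langle W_{\partial p}\rangle\langle W_{\gamma+\partial p}\rangle^0-\langle W_{\partial p}\rangle^0\langle W_{\gamma+\partial p}\rangle\big|.$$
Hence equality for $\gamma$ implies equality for $\gamma+\partial p$. Induct from $\gamma=\emptyset$. ∎

## 3. From zero-freeness to the expansions

Call a nonempty bounded convex open set $U=-U\subset\mathbb C$ *admissible* if, for some $\delta>0$ and all large $N$, $Z_N(\mathbf x)\neq0$ whenever every $x_p$ is within distance $\delta$ of $U$. We also allow the sequence $Z_N^0$ in place of $Z_N$.

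**Proposition 6.** *The conclusions of Theorem 1 hold on every admissible $U$.*

The use of the Schwarz lemma to turn zero-freeness into exponential decay goes back to Lebowitz and Penrose [LP].

*Proof.* **Convergence.** Let $Z$ be the relevant partition function, and choose $\log Z$ to vanish at the origin. Since $Z$ is affine in each variable, $|\partial_{x_p}\log Z|\le1/\delta$ on $U^{P_N}$. Hence, in finite volume and uniformly on $U$,
$$|\log Z(x)|\le C|P_N|,\qquad |f_{\gamma+\partial p}-f_\gamma|\le C. \tag{1}$$

The Taylor series of $\log Z$ at the origin is the cluster expansion [FrV, Chapter 5]:
$$\log Z(\mathbf x)=\sum_{\mathcal V}u(\mathcal V)\prod_{\nu\in\mathcal V}\prod_{p\in\nu}x_p. \tag{2}$$
Here $\mathcal V$ runs over multisets of vortices with connected union. The coefficient $u(\mathcal V)$ depends only on the multiplicities and on which vortices touch.

Each Taylor coefficient of $|P_N|^{-1}\log Z(x)$ and of the finite-volume $f_\gamma$ therefore converges as $N\to\infty$. By (1) and Montel's theorem, these functions converge locally uniformly on $U$, and the bounds pass to the limit. If $Z=Z^0_N$, then Lemma 5, monotonicity and continuity identify the limits with $F$ and $f_\gamma$ on $U\cap(0,1)$.

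**Locality.** Let $a_n(\gamma)$ be the coefficient of $x^n$ in $f_\gamma$. A cluster of total size $n$ lies in $v+[0,n]^m$, where $v$ is the lowest corner of its bounding box. By (G1), the sum of its vortices is $d\sigma$ for some $\sigma\subset v+Q_n$, which we choose covariantly under translations. The cluster contributes $u(\mathcal V)(1-(-1)^{|\sigma\cap\gamma|})$ to $a_n(\gamma)$. Thus $a_n$ is $n$-local.

**Part (i).** Expand $f_\gamma$ in powers of $\varphi$. The coefficient $c_n$ is a fixed linear combination of $a_1,\dots,a_n$, so it is $n$-local. Cauchy's estimate and (1) give
$$|c_n(\gamma+\partial q)-c_n(\gamma)|\le C|q|. \tag{3}$$

Put $L=3(n+3)$. The map $v\mapsto L\lfloor v/L\rfloor$ sends $\gamma$, modulo 2, to the dilate $L\eta$ of a loop $\eta$ with $|\eta|\le|\gamma|$. Join every vertex to its image by a path of length $O(L)$. This writes $\gamma+L\eta$ as a sum of $|\gamma|$ closed paths of length $O(L)$, each bounding $O(L^2)$ plaquettes. By (3),
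$$|c_n(\gamma)-c_n(L\eta)|\le CL^2|\gamma| .$$

Assign each window $v+Q_n$ to a point $Lw\in L\mathbb Z^m$ nearest to $v$, breaking ties periodically. The window lies in $Lw+(-L,L)^m$. Its intersection with $L\eta$ is therefore determined by the *star* of $\eta$ at $w$, the set of edges of $\eta$ at that vertex. Hence $c_n(L\eta)$ is a linear function of the vector $S(\eta)\in\mathbb R^{2^{2m}-1}$ that counts the nonempty stars of each type.

Choose loops $\eta_1,\dots,\eta_r$, independent of $n$, whose vectors form a basis of the span of all $S(\eta)$. Then $S(\eta)=\sum_i\alpha_iS(\eta_i)$ with $|\alpha_i|\le C|\eta|$. By (3), $|c_n(L\eta_i)|\le CL^2$. So $|c_n(L\eta)|\le CL^2|\gamma|$, which proves (i).

**Part (ii).** The Schwarz lemma on the sets $\{|\varphi|<r\}$ gives the following principle.

> **(S)** Holomorphic functions on $U$ that vanish to order at least $n$ at $0$, and are polynomially bounded in $n$ on compact sets, are $O(\rho^n)$ on compact sets.

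Place the rectangle at $[0,R]\times[0,T]\times\{0\}^{m-2}$, and sort the windows into layers according to $v_2$. If $T\ge n+3$, no window reaches both heights $0$ and $T$. The windows reaching one of these heights contribute to $a_n$ an amount independent of $T$. Each of the $T-n-3$ layers strictly between them contributes the same amount $w_n(R)$. So $a_n(\gamma_{R,T})$ is affine in $T\ge n+3$, with slope $w_n(R)$.

If $R\ge n+3$, then $w_n(R)=w_n$, where $w_n$ is twice the contribution of a single straight line to one layer. By symmetry in $R$ and $T$, there is a constant $k_n$ with
$$a_n(\gamma_{R,T})=(R+T)w_n+k_n\qquad(R,T\ge n+3). \tag{4}$$

By (1), $|f_{R,T}|\le CT^2$ for $T\ge R$. So (S) gives $f_{R,T+2}-2f_{R,T+1}+f_{R,T}=O(\rho^T)$, uniformly in $R\le T$. Summing twice yields holomorphic functions $V(R)$ and $\kappa(R)$, polynomially bounded in $R$, and the first estimate.

By (4), $V(R+1)-V(R)$ vanishes to order at least $R-2$. Thus (S) yields the limit $V$ and its rate. Likewise $\kappa(R+1)-\kappa(R)-V$ vanishes to order at least $R-2$, which yields $\kappa$ and the remaining estimate. ∎

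## 4. Proof of Theorem 2 and Theorem 1(b)

**The radius $1/8$.** Suppose all $|x_p|\le1/8$. For $E\subset P_N$ and a set $S$ of cubes of $B_N$, put
$$Z_E^S=\sum_{\omega\subset E,\ d\omega=S}\ \prod_{p\in\omega}x_p,$$
with $d$ restricted to $B_N$. We prove by induction on $|E|$ that $Z_E^\emptyset\ne0$, and that $|Z_E^S|\le|Z_E^\emptyset|$ whenever every cube of $S$ has a face outside $E$. This is clear for $E=\emptyset$.

For $p\in E'\subset E$ we have $Z^\emptyset_{E'}=Z^\emptyset_{E'\setminus p}+x_pZ^{dp}_{E'\setminus p}$. By the induction hypothesis, $|Z^\emptyset_{E'}|\ge\frac78|Z^\emptyset_{E'\setminus p}|>0$.

If $S\ne\emptyset$, choose a cube in $S$ and list its faces $p_1,\dots,p_k$ in $E$. Here $k\le5$. Decomposing according to the first of these faces in $\omega$ gives
$$|Z_E^S|=\Big|\sum_{j\le k}x_{p_j}Z^{S+dp_j}_{E\setminus\{p_1,\dots,p_j\}}\Big|\le\frac18\sum_{j=1}^5\Big(\frac87\Big)^j|Z_E^\emptyset|<|Z_E^\emptyset| .$$

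**The second radius.** We claim that at most $(10m)^{15n/(m-1)}$ vortices of $B_N$ have size $n$ and contain a given plaquette $p_0$. This is an analogue of the Ising contour bounds of [LM, BB].

Let $\nu$ be such a vortex. By (G2), $n\ge m-1$. Some direction $i$ is parallel to at most $2n/m$ of its plaquettes. Some hyperplane $\{v_i=h\}$ with $1\le h\le m$ contains at most $n/m$ of them. Let $Y$ consist of these two groups of plaquettes. By (G3), the triple $(i,h,Y)$ determines $\nu$.

Start with $D=\{p_0\}$. As long as possible, add to $D$ a plaquette whose distance from $D$ within $\nu$ is exactly 3. The closed neighbourhoods in $\nu$ of the elements of $D$ are disjoint, so $|D|\le n/(m-1)$. At the end, all of $\nu$ is within distance 2 of $D$.

Thus $D\cup Y$ has at most $4n/(m-1)$ elements and is connected in the third power of $\mathcal G$. By (G4), the number of choices of $(i,h,D\cup Y,Y)$ is at most
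$$m^2\sum_{k\le4n/(m-1)}\big(6(10m)^3\big)^k\le(10m)^{15n/(m-1)} .$$
This proves the claim.

The Kotecký–Preiss criterion [KP] says that $Z_N(\mathbf x)\ne0$ if, for some $a\ge0$ and every vortex $\nu$,
$$\sum_{\nu'\text{ meeting or adjacent to }\nu}e^{a(\nu')}\prod_{p\in\nu'}|x_p|\le a(\nu).$$
Take $a(\nu)=|\nu|/(m-1)$ and $|x_p|\le(10m)^{-18/(m-1)}$. With $\theta=3(10m)^{-3}$, the left side is at most
$$10m|\nu|\sum_{n\ge m-1}\theta^{n/(m-1)}\le20m^2\theta|\nu|\le a(\nu).$$

This proves the first assertion of Theorem 2. Every disc about $0$ of radius less than $e^{-4\beta_1(m)}$ is therefore admissible, and Theorem 1(b) follows.

**Existence of zeros.** Let $n=4m-6$. By (G2), a cluster of size $n$ away from the boundary is a single vortex, and so has coefficient 1 in (2).

Each plaquette has six pairs of edges $\{e,e'\}$, and each pair gives a vortex $d(e+e')$ of size $n$. These vortices are all distinct. Indeed, a nonempty finite edge set $\sigma$ with $d\sigma=\emptyset$ is an edge cut, so it has at least $2m>4$ elements. Hence the coefficient of $x^n$ in $\log Z_N(x)$ is at least $(6-o(1))|P_N|$.

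This coefficient equals $-n^{-1}\sum\zeta^{-n}$, summed over the at most $|P_N|$ zeros of $Z_N(x)$. So for large $N$ some zero satisfies $|\zeta|^{-n}\ge5n\ge m$. Writing $\zeta=e^{-4\beta}$ gives $\operatorname{Re}\beta\ge(\log m)/(16m)$. ∎

## 5. Proof of Theorem 1(a)

Let $m=3$. Identify cubes with the vertices of the dual lattice, and plaquettes with its *bonds*. For spins $s$ and a bond $b=uv$, write $s_b=s_us_v$. For a finite set $E$ of bonds, let $Y_E(\mathbf x)$ be the uniform average over spins of $\prod_{b\in E}(1+x_bs_b)$. Then $Z_N^0=Y_{P_N}$. We must show that this does not vanish near real couplings of *arbitrary signs*.

Fix $0<t<x_c$. Let $\phi$ be the subcritical FK-Ising measure with edge parameter $2t/(1+t)$. Besides the standard FKG and comparison inequalities [G], we use two results.

- Under the wired measure in a box of radius $r$, the centre is connected to the boundary with probability at most $Ce^{-cr}$ [DRT].
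- Under $\phi$, the size of the cluster of the origin has an exponential tail [H].

For real $|y_b|\le t$, write $1+y_bs_b=(1-t)+(t+y_bs_b)$. This couples the spins with a set $\xi\subset E$ of open bonds, with joint weight
$$(1-t)^{|E\setminus\xi|}\prod_{b\in\xi}(t+y_bs_b). \tag{5}$$
Let $\eta_b$ be independent random signs with means $y_b/t$. Then $t+y_bs_b=2t\Pr(\eta_b=s_b)$. Sum (5) over the spins. The law of $\xi$ is then the FK measure on $E$, reweighted by
$$h(\xi)=\Pr(\text{the equations }s_b=\eta_b,\ b\in\xi,\text{ have a solution}).$$
The function $h$ is decreasing, so $\xi$ is dominated by the FK measure. The same holds with fixed boundary spins and the wired FK measure. This domination, and the idea of the next lemma, are due to Newman [N].

**Lemma 7.** *Let $\pi_\Lambda^\tau$ be the spin measure in a finite set $\Lambda$, with boundary spins $\tau$ and real parameters $|y_b|\le t$. For $A\subset\Lambda$, the marginals of $\pi^\tau_\Lambda$ and $\pi_\Lambda^{\tau'}$ on $A$ differ in total variation by at most $C|A|e^{-c\,\mathrm{dist}(A,\Lambda^c)}$. The constants depend only on $t$.*

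*Proof.* Reveal $\xi^\tau$, $\xi^{\tau'}$ and a wired FK configuration $\xi^1$ one bond at a time, using common uniform variables. The reweighting remains decreasing after conditioning on revealed bonds. So FKG keeps $\xi^\tau,\xi^{\tau'}\subset\xi^1$ throughout.

Reveal only the bonds needed to explore the $\xi^1$-cluster of $\Lambda^c$, and let $\Lambda'$ be the set of vertices not reached. All bonds leaving $\Lambda'$ are closed in all three configurations. Under both boundary conditions, the spins in $\Lambda'$ therefore have the same conditional law, the one with free boundary. Finally, $A\subset\Lambda'$ except with the stated probability, by [DRT]. ∎

**Proposition 8.** *For $0<x_0<x_c$ there is $\delta>0$ such that $Y_E(\mathbf x)\ne0$ for every finite $E$, whenever all $x_b$ are within distance $\delta$ of $[-x_0,x_0]$.*

The induction below is in the spirit of Dobrushin and Shlosman [DoS]. It deletes bonds instead of fixing spins, so Lemma 7 is enough.

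*Proof.* Fix $t\in(x_0,x_c)$, and choose $y_b\in[-x_0,x_0]$ with $|x_b-y_b|\le\delta$. We will choose $L$ large, then $\varepsilon$ small, then $\delta\le\varepsilon$. All other constants depend only on $x_0$ and $t$.

Write $\langle\cdot\rangle_{E,\mathbf x}$ for the normalized, possibly complex, spin expectation. We prove by induction on $|E|$ that
$$Y_E(\mathbf x)\ne0\quad\text{and}\quad|\langle s_b\rangle_{E,\mathbf x}-\langle s_b\rangle_{E,\mathbf y}|\le\varepsilon\ \text{ for every bond }b\text{ of the lattice}. \tag{6}$$
This is clear for $E=\emptyset$. Put $\Phi_E=Y_E(\mathbf x)/Y_E(\mathbf y)$. For $E'\subsetneq E$ and $b\in E\setminus E'$, the induction hypothesis gives
$$\frac{\Phi_{E'\cup b}}{\Phi_{E'}}=\frac{1+x_b\langle s_b\rangle_{E',\mathbf x}}{1+y_b\langle s_b\rangle_{E',\mathbf y}}=e^{O(\varepsilon)}.$$
Hence $\Phi_E\ne0$, and
$$\Phi_{E'}/\Phi_E=e^{O(\varepsilon|E\setminus E'|)}\qquad(E'\subset E). \tag{7}$$

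Let $\mathbb E$ denote expectation under (5), with independent uniform spins at vertices not meeting $E$. Put $w_b=(t+x_bs_b)/(t+y_bs_b)=e^{O(\delta)}$. Then $\Phi_E=\mathbb E\prod_{b\in\xi}w_b$.

Fix a bond $b_0$ and put $g=s_{b_0}-\langle s_{b_0}\rangle_{E,\mathbf y}$. Let $\Lambda$ and $B$ be the boxes of radii $L$ and $L+1$ around an endpoint of $b_0$. Let $D$ consist of $B$ and all vertices connected to $B$ by $\xi$. The set $D$ is determined by the bonds with no endpoint in $\Lambda$. Given these bonds and the spins outside $\Lambda$, the spins in $\Lambda$ have a law $\pi_\Lambda^\tau$. Since $\mathbb Eg=0$, Lemma 7 gives
$$|\mathbb E(g\mid D)|\le Ce^{-cL}. \tag{8}$$

Let $E_D$ be the set of bonds of $E$ not meeting $D$. Put $H=\Phi_{E_D}/\Phi_E$, a function of $D$ alone. Let $w_D$ be the product of $w_b$ over the open bonds inside $D$.

All bonds leaving $D$ are closed. So, given $D$ and the configuration in $D$, the rest has the law (5) on $E_D$. Therefore
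$$\langle s_{b_0}\rangle_{E,\mathbf x}-\langle s_{b_0}\rangle_{E,\mathbf y}=\mathbb E[gw_DH]=\mathbb E[g(w_D-1)H]+\mathbb E[\mathbb E(g\mid D)(H-1)].$$
Since $|E\setminus E_D|\le6|D|$, (7) and (8) bound the modulus of this expression by
$$C(\delta+\varepsilon e^{-cL})\,\mathbb E\big[|D|e^{C\varepsilon|D|}\big].$$

The variable $|D|$ is increasing in $\xi$, so we may replace $\mathbb E$ by $\phi$. Under $\phi$ it has mean $O(L^3)$ and some finite exponential moment, by [H] and Hölder's inequality. For $\varepsilon\le\varepsilon_0(L)$ the bound is thus at most $C_1L^3(\delta+\varepsilon e^{-cL})$.

Choose $L$ with $C_1L^3e^{-cL}\le\frac12$, then $\varepsilon$, and then $\delta$ with $C_1L^3\delta\le\varepsilon/2$. This proves (6). ∎

A thin neighbourhood of $[-x_0,x_0]$ is therefore admissible. Proposition 6 now gives Theorem 1(a).

## 6. Proof of Theorem 3

Take $t=x$. In this section $\langle\cdot\rangle$ also denotes the unique dual Ising state. We use a theorem of Ott and Velenik [OV]. For nonempty finite sets $A,B\subset\mathbb Z^3$ of even size and all large $n$,
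$$\operatorname{Cov}\Big(\prod_{v\in A}s_v,\prod_{v\in B+(n,0,0)}s_v\Big)\asymp(n\log n)^{-2}e^{-2\mu n}, \tag{9}$$
with constants depending on $A$, $B$ and $\beta$.

Consider the squares $q_1=[-T,0]\times[0,T]\times\{0\}$ and $q_2=[R,R+T]\times[0,T]\times\{0\}$. Put
$$I_T=f_{\partial q_1}+f_{\partial q_2}-f_{\partial q_1+\partial q_2}.$$
Only windows meeting both loops contribute to the coefficient of $x^n$ in $I_T$. If $T\ge n+3$, these windows do not reach the two far sides. As in Section 3, the coefficient is then affine in $T$, with slope $w_n-w_n(R)$. So (S) gives, uniformly in $R\le T$,
$$I_{T+1}-I_T=V-V(R)+O(\rho^T). \tag{10}$$

### Upper bound

Let $H,H'$ be real, centred local functions that are invariant under the global spin flip. Suppose they are supported in $\{v_1\le0\}$ and $\{v_1\ge r\}$ respectively. We claim that
$$|\langle HH'\rangle|\le e^{-2\mu r}\|H\|_\infty\|H'\|_\infty. \tag{11}$$
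Let $\theta_k$ be the reflection $v_1\mapsto k-v_1$, and put $c(k)=\langle H\,\theta_kH\rangle$ for $k\ge0$. Reflection positivity in site and bond planes [FrV, Chapter 10] gives $c(k)\ge0$ and $c(k+1)^2\le c(k)c(k+2)$. By (9), $c(k)=O(e^{-2\mu k})$. Log-convexity then forces $c(k)\le e^{-2\mu k}c(0)$. The same holds for $\theta_rH'$, and the Cauchy–Schwarz inequality for $\theta_r$ gives (11).

We have $\langle W_{\partial q}\rangle=\langle G_q\rangle$, where $G_q=\prod_{b\in q}\frac{1-xs_b}{1+xs_b}$. Take $T\in\{R^2,R^2+1\}$ and $\ell=\lceil C'\log R\rceil$. Let $\Lambda_i$ be the $\ell$-neighbourhood of the bonds of $q_i$, and put
$$H_i(\tau)=\pi_{\Lambda_i}^\tau(G_{q_i})/\langle G_{q_i}\rangle .$$
These functions are flip-invariant and have mean 1. The Markov property gives $e^{I_T}=\langle H_1H_2\rangle$.

Change the signs of the couplings in $q_i$ one at a time. This writes $\pi_{\Lambda_i}^\tau(G_{q_i})$ as a product of $T^2$ expectations of $\frac{1-xs_b}{1+xs_b}$, each with parameters $\pm x$. These factors are bounded away from zero. By Lemma 7, each varies with $\tau$ by at most $Ce^{-c\ell}$. So $0\le H_i\le2$ if $C'$ is large.

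Applying (11) to $H_1-1$ and $H_2-1$ gives $|I_T|\le Ce^{-2\mu(R-2\ell)}$. The upper bound follows from (10).

### Lower bound

Let $A_q$ be the decreasing event that every open cycle contains an even number of bonds of $q$. Formula (5) with $y_b=\pm x$ gives $\langle W_{\partial q}\rangle=\phi(A_q)$ in the infinite-volume limit. Write $A_i=A_{q_i}$. Since $A_1\cap A_2\subset A_{q_1+q_2}$,
$$e^{I_T}\ge\frac{\phi(A_1\cap A_2)}{\phi(A_1)\phi(A_2)}. \tag{12}$$

Let $\psi$ be $\phi$ conditioned on finitely many bonds, and let $\chi_b$ be the indicator that a further bond $b$ is closed. For decreasing $X$ and $X'$, the FKG inequality conditional on $\chi_b$ gives
$$\operatorname{Cov}_\psi(X,X')\ge\operatorname{Cov}_\psi\big(\psi(X|\chi_b),\psi(X'|\chi_b)\big)\ge\operatorname{Cov}_\psi(X,\chi_b)\operatorname{Cov}_\psi(X',\chi_b). \tag{13}$$
For the second step, note that the middle term equals the last term divided by $\operatorname{Var}_\psi\chi_b\le1$.

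For $1\le j\le k:=\lfloor T/R^2\rfloor-1$, take the edges starting at height $jR^2$ on the two facing sides of the squares. Let $\Gamma_{1,j}$ and $\Gamma_{2,j}$ be the dual 4-cycles around them. At step $j$ we reveal one bond of $\Gamma_{1,j}$, chosen as follows.

Let $\psi$ be the conditional measure before step $j$, and let $M_{j-1}=\psi(A_1)\psi(A_2)$. Suppose $M_{j-1}>0$. Let $n_i$ count the open bonds of $\Gamma_{i,j}$. On $A_i$ we have $n_i\le3$, and each bond is open with conditional probability at least $x$. So FKG gives
$$\psi(n_i\mid A_i)\le\psi(\min(n_i,3))\le\psi(n_i)-x^4 .$$
Hence some $b_i\in\Gamma_{i,j}$ satisfies $\operatorname{Cov}_\psi(1_{A_i},\chi_{b_i})\ge\frac14x^4\psi(A_i)$.

Given the spins, unrevealed bonds are open independently with probabilities $x(1+s_b)/(1+x)$. Thus
$$\operatorname{Cov}_\psi(\chi_{b_1},\chi_{b_2})=\Big(\frac{x}{1+x}\Big)^2\operatorname{Cov}_\psi(s_{b_1},s_{b_2}).$$
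The revealed bonds are at distance at least $R^2/2$ from $b_1$ and $b_2$. By Lemma 7, removing the conditioning changes the last covariance by $O(e^{-cR^2})$. By (9), for large $R$ the left side is at least $c\epsilon_R$, where $\epsilon_R=(R\log R)^{-2}e^{-2\mu R}$.

Reveal $b_1$. Apply (13) with $b=b_2$ to the pair $1_{A_2},\chi_{b_1}$. Then apply its second inequality with $b=b_1$ to the pair $1_{A_1},1_{A_2}$. This gives
$$\psi(M_j)\ge(1+c\epsilon_R)M_{j-1},$$
which is trivially true for any choice of bond when $M_{j-1}=0$.

By FKG, $\phi(A_1\cap A_2)\ge\phi(M_k)\ge(1+c\epsilon_R)^kM_0$. Now (10) and (12) give
$$V-V(R)=\lim_{T\to\infty}I_T/T\ge cR^{-2}\epsilon_R\ge R^{-5}e^{-2\mu R}$$
for large $R$. ∎

## 7. Proof of Theorem 4

We first recall the area law. Fix $e\in\gamma$, and raise the couplings of the plaquettes containing $e$ from $0$ to $2\beta$. The expectation of $W_\gamma$ starts at zero. Bounding its derivative by Griffiths' inequalities gives $\langle W_\gamma\rangle\le2\beta\sum_{p\ni e}\langle W_{\gamma+\partial p}\rangle$. Iterating yields $\langle W_{R,T}\rangle\le(4\beta(m-1))^{RT}$.

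By Theorem 2, the cluster expansion cannot reach $\beta$ of order $1/m$. We will instead split each vortex into single-edge excitations and a stable core, and show that the cores have less entropy.

In this section "closed" means finite and closed in $\mathbb Z^m$. Constants are universal, and $m\ge m_0$ for a large universal $m_0$.

### 7.1 Counting stable vortices

Call a vortex *stable* if every edge lies in at most $\frac32(m-1)$ of its plaquettes.

**Lemma 9.** *A stable vortex has at least $m^2/20$ plaquettes. At most $e^{C_0n/m}$ stable vortices of size $n$ contain a given plaquette $p_0$.*

The proof encodes a vortex by sparse samples at many scales, in the spirit of Sapozhenko's container method.

*Proof.* Let $\nu\ni p_0$ be stable of size $n$, and put $s=n/m$. Write $\mathbf u_a$ for the unit vector in direction $a$.

**Step 1: local growth.** Let $p\in\nu$ have directions $i,j$, and let $a\notin\{i,j\}$. Call $b\notin\{i,j,a\}$ a *partner* of $a$ if there is $p_{ab}\in\nu$ such that the smallest box containing $p$ and $p_{ab}$ is a unit 4-cube with directions $i,j,a,b$. We show that $a$ has at least $m/5$ partners.

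The cube $p\times[0,\mathbf u_a]$ has another face $p'\in\nu$. For each $b$ and each sign, the cube $p'\times[0,\pm\mathbf u_b]$ has a face $p''\in\nu$ other than $p'$.

If $p'=p+\mathbf u_a$, we can always take $p_{ab}=p''$. Otherwise $p'=e\times[0,\mathbf u_a]$ for an edge $e$ of $p$. We can then take $p_{ab}=p''$ unless $p''=e\times[0,\pm\mathbf u_b]$. By stability, at least $(m-1)/2$ plaquettes containing $e$ lie outside $\nu$. So at least $(m-1)/4-2\ge m/5$ directions $b$ are partners.

Different unordered pairs $\{a,b\}$ give different plaquettes $p_{ab}$. Hence $n\ge(m-2)m/10\ge m^2/20$.

**Step 2: sampling.** Give the $m$ directions independent uniform labels in $[0,1]$. Let $k$ run through the scales $m,m/2,m/4,\dots,k_0$, where $1\le k_0<2$. Define the following sets.

- $I_k$ is the set of directions with label at most $k/m$.
- $S_k$ is the set of plaquettes of $\nu$ with a direction in $I_k$.
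- For a set $D$ of plaquettes, $N_k(D)$ consists of $D$ and all plaquettes of those unit 4-cubes that contain a member of $D$ and have at least three directions in $I_k$.

We have $\mathbb E|S_k|\le2ks$. A plaquette lies in at most $2m^2$ unit 4-cubes. Each of these has at least three directions in $I_k$ with probability at most $4(k/m)^3$. Therefore
$$\mathbb E|N_k(S_k)|\le Ck^3s .$$

At scale $k$, mark each plaquette of $\nu$ independently with probability $k^{-3/2}$. Call $p\in S_k$ *covered* if some $p_{ab}$ with $a,b\in I_k$ is marked. In that case the corresponding 4-cube has at least three directions in $I_k$, so $p_{ab}\in S_k$. Let $D_k$ consist of the plaquettes of $S_k$ that are marked or uncovered. Then
$$D_k\subset S_k\subset N_k(D_k). \tag{14}$$

Fix $p$ and condition on the labels of its two directions. Fix a set $A$ of $\lfloor m/10\rfloor$ other directions. Every $a\in A$ has at least $m/10$ partners outside $A$. By Chernoff bounds, the following two statements hold except with probability $(k+1)e^{-ck}$:

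- $|A\cap I_k|\ge k/20$;
- each $a\in A\cap I_k$ has at least $k/20$ partners in $I_k\setminus A$.

They provide at least $k^2/400$ distinct plaquettes $p_{ab}$. So, given $p\in S_k$, the probability that $p$ is uncovered is at most $(k+1)e^{-ck}+e^{-\sqrt k/400}\le Ck^{-3/2}$. It follows that
$$\mathbb E|D_k|\le Ck^{-1/2}s .$$

We also have $\mathbb E\sum_k|I_k|\le2m\le40s$, and $I_{k_0}\ne\emptyset$ with probability greater than $1/2$. By Markov's inequality there is an outcome with $I_{k_0}\neq\emptyset$ and
$$\sum_k\Big(k^{1/4}|D_k|+k^{-4}|N_k(D_k)|+|I_k|\Big)\le C_1s. \tag{15}$$

**Step 3: encoding.** Fix such an outcome, and record the following data in order.

1. *The sets $I_k$.* They are nested, so they are determined by how many of them contain each direction. By (15) there are at most $2^{m+C_1s}$ choices.

2. *The set $D_m$.* Since $S_m=\nu$, (14) shows that $D_m\cup\{p_0\}$ is connected in a fixed power of $\mathcal G$. By (G4) and (15) there are at most $\exp(C(1+m^{-1/4}s)\log m)\le e^{C's}$ choices.

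3. *The set $D_{k/2}$, for $k=m,m/2,\dots,2k_0$.* By (14) it lies in the already known set $N_k(D_k)$. A set of size $X$ has at most $z^{-r}(1+z)^X$ subsets of size at most $r$, for $0<z\le1$. Taking $z=k^{-5}$ and using (15) gives at most $\exp(Cs(k^{-1/4}\log k+k^{-1}))$ choices. The product over the scales is at most $e^{C's}$.

4. *The set $S_{k_0}\subset N_{k_0}(D_{k_0})$.* There are at most $2^{16C_1s}$ choices.

The set $S_{k_0}$ contains all plaquettes of $\nu$ parallel to a direction in $I_{k_0}$. By (G3), these data determine $\nu$. ∎

### 7.2 Reduction to independent percolation

Put $\lambda=\tanh2\beta$. Let $P$ be a random set of *open* plaquettes, each present independently with probability $\lambda$. Let $\gamma=\partial q$, where $q$ is a flat rectangle. Call a closed set $\omega$ *odd* if $|\omega\cap q|$ is odd. Then
$$\langle W_\gamma\rangle^0\ge\mathbb P(\text{no odd closed set avoids }P). \tag{16}$$

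This is the usual plaquette random-cluster comparison [DS2]; we recall its proof. The weight $x^{|\omega|}$ is the probability that a Bernoulli$(1-x)$ set $P'\subset P_N$ avoids $\omega$. Let $\mathcal Z(P')$ be the group of closed subsets of $P_N\setminus P'$. Sum the character $(-1)^{|\omega\cap q|}$ over this group. It follows that $\langle W_\gamma\rangle_N^0$ is the probability that $\mathcal Z(P')$ has no odd element, under the Bernoulli law reweighted by $|\mathcal Z(P')|$.

Opening a plaquette divides $|\mathcal Z(P')|$ by at most 2. So the reweighted law dominates Bernoulli percolation with parameter $(1-x)/(1+x)=\lambda$. The event is increasing, and (16) follows.

### 7.3 Witnesses

An *atom* is a stable vortex or a set $de$, where $e$ is an edge. For a finite set $K$ of atoms, put $\omega_K=\sum_{\alpha\in K}\alpha$ and $\|K\|=\sum_{\alpha\in K}|\alpha|$.

Every closed $\omega$ equals $\omega_K$ for some $K$ with $\|K\|\le2|\omega|$. Indeed, while some edge $e$ lies in more than $\frac32(m-1)$ plaquettes of $\omega$, replace $\omega$ by $\omega+de$. Each step lowers the size by more than $m-1=|de|/2$. The components of the final set are stable vortices. Let $K$ consist of these and of the sets $de$ used an odd number of times.

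Join two atoms if they share an *open* plaquette. Call $K$ a *witness* if it is connected in this sense, $\omega_K$ avoids $P$, and $|\omega_K|\ge\|K\|/2$.

**Lemma 10.** *If some odd closed set avoids $P$, then some witness contains an odd atom.*

*Proof.* Take such a set $\omega$ of minimal size, and write $\omega=\omega_K$ with $\|K\|\le2|\omega|$. Split $K$ into connected components $K_i$. All atoms of $K$ containing a given open plaquette lie in one component, so every $\omega_{K_i}$ avoids $P$.

Some $\omega_{K_i}$ is odd, and then $K_i$ contains an odd atom. By minimality, $|\omega_{K_i}|\ge|\omega|\ge\|K_i\|/2$. So $K_i$ is a witness. ∎

From now on assume $\lambda m\ge C_2$, for a large universal constant $C_2\ge8(C_0+1)$. Put $\epsilon=e^{-\lambda m/8}$. By Lemma 9, every plaquette $p$ satisfies
$$\sum_{\alpha\ni p}e^{-\lambda|\alpha|/8}\le4\epsilon+\sum_{n\ge m^2/20}e^{-n/m}\le\tfrac1{10}. \tag{17}$$

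**Lemma 11.** *For every atom $\alpha$,*
$$\sum_{K\ni\alpha}e^{\lambda\|K\|/4}\,\mathbb P(K\text{ is a witness})\le e^{-\lambda|\alpha|/8}.$$

*Proof.* Connectedness is an increasing event and avoidance is a decreasing one. By Harris' inequality,
$$\mathbb P(K\text{ is a witness})\le e^{-\lambda\|K\|/2}\,\mathbb P(K\text{ is connected}).$$

If $K$ is connected, the incidence graph between its atoms and the open plaquettes contains a tree, rooted at $\alpha$, that includes all of $K$ and has no plaquette as a leaf. Give such a tree a factor $\lambda$ for each plaquette and a factor $e^{-\lambda|\alpha'|/4}$ for each atom $\alpha'$. It suffices to bound the total weight of all possible trees.

Let $\mathcal T_h(\alpha)$ be the total weight of those of depth at most $2h$. Then $\mathcal T_0(\alpha)=e^{-\lambda|\alpha|/4}$ and
$$\mathcal T_{h+1}(\alpha)\le e^{-\lambda|\alpha|/4}\prod_{p\in\alpha}\Big(1+\lambda\Big[\exp\Big(\sum_{\alpha'\ni p}\mathcal T_h(\alpha')\Big)-1\Big]\Big).$$
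Since $e^{1/10}-1<1/8$, induction and (17) give $\mathcal T_h(\alpha)\le e^{-\lambda|\alpha|/8}$ for all $h$. ∎

### 7.4 Conclusion

By (G2), an atom of size $n$ is connected with minimum degree at least $m$. Its graph diameter is therefore at most $3n/m$. By (G1), it equals $d\sigma$, with both the atom and $\sigma$ inside a box of side at most $6n/m$.

If the atom is odd, this box contains an edge of $\gamma$. Assign the atom to one such edge, assigning $de$ to $e$. Let $\mathcal A_e$ be the set of odd atoms assigned to $e\in\gamma$.

A stable atom of size $n$ in $\mathcal A_e$ contains one of the at most $C(n/m)^2$ plaquettes of $q$ within distance $6n/m$ of $e$. By Lemma 9,
$$\sum_{\alpha\in\mathcal A_e}e^{-\lambda|\alpha|/8}\le\epsilon+C\sum_{n\ge m^2/20}(n/m)^2e^{-n/m}\le1. \tag{18}$$

For $r\ge1$, let $\mathcal B_{e,r}$ be the event that some witness $K$ meets $\mathcal A_e$ and has $\lfloor\|K\|/m\rfloor=r$. Every atom has size at least $m$, so these events account for all witnesses containing an odd atom. By Lemma 11 and (18),
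$$\mathbb P(\mathcal B_{e,r})\le\epsilon^{2r}.$$

The event $\mathcal B_{e,r}$ depends only on plaquettes within sup-norm distance $12r$ of $e$. Since $\gamma$ is a rectangle, for each $r'$ it shares plaquettes with at most $C(r+r')$ of the events $\mathcal B_{e',r'}$. This count does not depend on $m$.

The Lovász local lemma [AS, Lemma 5.1.1] states that if $\mathbb P(\mathcal B_i)\le y_i\prod_{j\sim i}(1-y_j)$ in a dependency graph, with $0\le y_i<1$, then no $\mathcal B_i$ occurs with probability at least $\prod_i(1-y_i)$. Take $y_{e,r}=\epsilon^r$. The hypothesis holds because, for small $\epsilon$,
$$\prod_{r'\ge1}(1-\epsilon^{r'})^{C(r+r')}\ge e^{-C'\epsilon r}\ge\epsilon^r .$$
Apply the lemma to the events with $r\le r_0$ and let $r_0\to\infty$. With Lemma 10 and (16), this gives
$$\langle W_\gamma\rangle^0\ge\prod_{r\ge1}(1-\epsilon^r)^{|\gamma|}\ge\exp\big(-2e^{-m\tanh(2\beta)/8}\,|\gamma|\big).$$

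By Lemma 5 and monotonicity in $\beta$, the same bound holds for $\langle W_\gamma\rangle$ whenever $m\ge m_0$ and $m\tanh2\beta>C_2$.

Finally, take $C_*=\max(m_0,4C_2)$ and let $\beta\ge C_*/m$. If $m\ge C_*$, both conditions just stated hold. If $3\le m<C_*$, then $\beta>1>\beta_1(m)$, and Theorem 1(b) applies. ∎
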